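\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbR}{\mathbb R}\newcommand{\bbC}{\mathbb C}\newcommand{\bbE}{\mathbb E}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}\newcommand{\bone}{\mathbf 1}
\newcommand{\Abar}{\bar{\mathbf A}}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\ii}{\mathrm i}
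\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Sym}{Sym}

\title{The noncommutative AM-GM inequality in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $d\times d$ matrices satisfy the noncommutative AM-GM inequality of Recht and R\'e for all $m\le n$, up to a factor $(Cd)^{8d}$ that depends neither on the number $n$ of matrices nor on the length $m$ of the product. A factor exponential in $d$ is necessary. When the matrices are spread out, our estimate gives the inequality with constant one for long products, including full epochs. For independent samples from a nondegenerate law with finite variance, the inequality almost surely holds for every $m\le n$ once $n$ is large. The proof treats the without-replacement average as the Weyl quantization of a scalar polynomial. The obstacle is that this polynomial has a peak that sharpens with $n$. An integration over eigenvectors bounds the quantization uniformly in the shape of the peak.
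\end{abstract}

\section{Introduction}
Let $\bA_1,\dots,\bA_n$ be positive semidefinite (PSD) $d\times d$ matrices, real or complex, with mean $\Abar$, and let $\lambda=\|\Abar\|>0$ be its operator norm. A product of $m$ factors drawn with replacement has expectation $\Abar^m$. Recht and R\'e~\cite{RR} conjectured in 2012 that drawing without replacement is never worse:
\begin{equation}\label{eq:rr}
 \|\bW_{m,n}\|\le\lambda^m,\qquad
 \bW_{m,n}:=\frac{(n-m)!}{n!}\sum_{j_1,\dots,j_m\ \text{distinct}}\bA_{j_1}\cdots\bA_{j_m}.
\end{equation}
Their aim was to explain why shuffling the data helps stochastic gradient descent (SGD) and the Kaczmarz method. One pass through the data, called an epoch, is the case $m=n$. The inequality is true for $m\le3$~\cite{RR,Zhang,LL}, but Lai and Lim~\cite{LL} and De Sa~\cite{DeSa} showed that it is false for $m=n=5$. It is known up to a factor $d^m$, by an observation of Recht and R\'e recorded in~\cite{AJZ}, and up to a factor $m^m$~\cite{AJZ}. For certain random matrices it holds in expectation~\cite{RR}, or approximately for fixed $m$~\cite{AJZ}. Peng~\cite{Peng} proved it for $m=n$ and matrices within $O(n^{-2})$ of the identity. Most recently, Zhong~\cite{Zhong} proved it for arbitrary PSD matrices when $n\ge2\lceil m/2\rceil^2$, and observed that De Sa's examples limit the order of this range. A separate line of work compares the complexities of particular algorithms up to constant factors, without proving~\eqref{eq:rr}; see~\cite{LiuZ,LS}.

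Zhong's theorem covers about $\sqrt{2n}$ steps of an epoch, while De Sa's examples have dimension $d=n$. This paper concerns the classical setting for these algorithms: whole epochs, with many more samples than unknowns.

\subsection{Motivation}\label{sec:mot}
Small dimension alone does not rescue the conjecture. The symmetrized product
\[
 \Sym(\bB_1,\dots,\bB_m):=\frac1{m!}\sum_{\pi}\bB_{\pi(1)}\cdots\bB_{\pi(m)}
\]
is symmetric and multilinear, so it can be expanded as if its arguments commuted. Take the six matrices $\bI\pm\sigma_k$, where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. They are PSD with mean $\bI$, and their commutative product is $\prod_k(1-y_k^2)$, with $y_k$ standing for $\sigma_k$. Since $(\sum_kt_k\sigma_k)^2=|t|^2\bI$, comparing coefficients shows that $y_1^2$, $y_1^2y_2^2$ and $y_1^2y_2^2y_3^2$ symmetrize to $\bI$, $\frac26\bI$ and $\frac6{90}\bI$. Hence
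\[
 \bW_{6,6}=\Big(1-3+1-\frac1{15}\Big)\bI=-\frac{16}{15}\,\bI .
\]
Appending copies of $\bI$ gives the same value of $\bW_{n,n}$ for every $n\ge6$.

The scalar polynomial in this example lies between $0$ and $1$ on the unit ball. The violation is created entirely by the passage from polynomial to matrix. That passage involves derivatives of the polynomial, and in general these grow with $n$. There is nevertheless a reason to expect cancellation. If $\sum_ix_i=0$, then near the origin
\[
 \prod_i(1+x_i)\approx\exp\Big(-\frac12\sum_ix_i^2\Big)=\bbE\exp\Big(\ii\sum_ig_ix_i\Big),
\]
with independent standard Gaussians $g_i$. With Hermitian matrices in place of the $x_i$, the right side is an average of unitaries, however narrow the peak is. This heuristic leads to the question:

\textit{Is there a constant $K_d$, depending on the dimension only, such that $\|\bW_{m,n}\|\le K_d\lambda^m$ for all $m\le n$?}

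\subsection{Main results}
The answer is yes, and the bound improves when the matrices differ from each other. We measure their spread by
\[
 \Delta:=\min_{\psi\in\bbC^d,\ \|\psi\|=1}\ \frac1n\sum_{i=1}^n\Big|\frac{\psi^*\bA_i\psi}{\lambda}-1\Big| .
\]
The minimum is over complex vectors even if the matrices are real.

\begin{theorem}\label{thm:main}
There are absolute constants $C,C',c>0$ such that, for all $d\ge1$ and $1\le m\le n$,
\[
 \|\bW_{m,n}\|\le(Cd)^{8d}\exp\Big(-c\,\Delta^2\,\frac{m(m-1)}n\Big)\lambda^m .
\]
In particular,~\eqref{eq:rr} holds whenever $\Delta^2m(m-1)\ge C'nd\log(2d)$.
\end{theorem}

Thus the conjecture holds for a full epoch once $n\gtrsim\Delta^{-2}d\log(2d)$, and beyond that point sampling without replacement is exponentially better. Zhong's condition asks that $m^2/n$ be small, and ours asks that it be large. For random data the range in between can be filled.

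\begin{theorem}\label{thm:iid}
Let $\bA_1,\bA_2,\dots$ be independent, identically distributed PSD matrices with $\bbE\|\bA_1\|^2<\infty$. Suppose that no unit vector $\psi\in\bbC^d$ satisfies $\psi^*\bA_1\psi=\|\bbE\bA_1\|$ almost surely. Then, almost surely, for all sufficiently large $n$ the first $n$ matrices satisfy~\eqref{eq:rr} for every $1\le m\le n$. Moreover $\|\bW_{n,n}\|\le e^{-\gamma n}\lambda^n$ for these $n$, where $\gamma>0$ depends only on the law.
\end{theorem}

The hypotheses hold for $aa^\top$ if $a\in\bbR^d$ has a density and a finite fourth moment. They hold for the Kaczmarz projection $\bI-aa^\top/\|a\|^2$ if $a$ has a density and $d\ge3$. In both cases an exceptional $\psi$ would confine $a$ to a quadric.

Next, the dependence on $d$ in Theorem~\ref{thm:main} is optimal up to a logarithm in the exponent.

\begin{theorem}\label{thm:low}
For every $k\ge1$ there are $n=3k$ real PSD matrices of dimension $5k+1$ with
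\[
 \|\bW_{n,n}\|\ge\frac{(e^3/18)^k}{e\sqrt{3k}}\,\lambda^n .
\]
Consequently $K_d\ge c\cdot1.02^d$ for an absolute constant $c>0$.
\end{theorem}

Recht and R\'e also conjectured a version of~\eqref{eq:rr} for second moments, which governs mean square errors. It too holds up to a constant.

\begin{corollary}\label{cor:second}
Let $\bT=\bA_{j_m}\cdots\bA_{j_1}$, and let $\bbE_{\rm wo}$ and $\bbE_{\rm wr}$ denote averages over indices drawn without and with replacement. For all $m\le n$,
\[
 \|\bbE_{\rm wo}\bT^*\bT\|\le\sqrt d\,(Cd^2)^{8d^2}\,\|\bbE_{\rm wr}\bT^*\bT\| .
\]
\end{corollary}

Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:second}. Theorems~\ref{thm:iid} and~\ref{thm:low} are proved in Sections~\ref{sec:iid} and~\ref{sec:low}, and Section~\ref{sec:con} discusses what remains open. We have not tried to optimize the exponent $8$ or the base $1.02$.

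\subsection{AI disclosure}
This paper, including its proofs, was produced by an AI system. It has not been refereed or checked by a proof assistant.

\section{Proof on fixed dimension}\label{sec:main}
We normalize $\lambda=1$ and assume $n\ge2$, the case $n=1$ being trivial. As in~\cite{Zhong}, we write $\bW_{m,n}$ as an integral with a weight that is not positive, and compare that weight with a positive one. Here the integral runs over eigenvectors, where Zhong's runs over subsets of indices.

\subsection{Symbols}
Let $\cV$ be the real space of traceless Hermitian $d\times d$ matrices, of dimension $D=d^2-1$. Let $\cS$ be the affine space of Hermitian matrices of trace one, and let $\cP=\{\psi\psi^*:\|\psi\|=1\}\subset\cS$. The next lemma collects known properties of the Weyl calculus~\cite{Anderson,Nelson}. Appendix~\ref{app:op} gives a proof.

\begin{lemma}\label{lem:op}
There is a linear map $\Op$ from $C^\infty(\cS)$ to complex $d\times d$ matrices with the following properties.
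\begin{enumerate}
\item[(i)] $\Op F$ depends only on the values of $F$ in an arbitrarily small neighborhood of $\cP$.
\item[(ii)] If $F(\rho)=\prod_{l=1}^m\tr(\bB_l\rho)$ with complex matrices $\bB_l$, then $\Op F=\Sym(\bB_1,\dots,\bB_m)$.
\item[(iii)] If $F(\rho)=\int_\cV\widehat F(\bH)e^{\ii\tr(\bH\rho)}d\bH$ with $\widehat F$ a Schwartz function, then $\Op F=\int_\cV\widehat F(\bH)e^{\ii\bH}d\bH$.
\end{enumerate}
\end{lemma}

Define
\[
 f(\xi):=\binom nm^{-1}\sum_{|S|=m}\prod_{i\in S}\xi_i,\qquad
 \xi(\rho):=\big(\tr(\bA_i\rho)\big)_{i=1}^n .
\]
By (ii),
\begin{equation}\label{eq:symbol}
 \bW_{m,n}=\Op(f\circ\xi).
\end{equation}

\subsection{Integration over eigenvectors}
The following estimate is the heart of the proof. Its constant does not depend on the norm in which derivatives are measured. We may therefore adapt the norm to the peak of $f\circ\xi$, no matter how narrow or elongated that peak is.

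\begin{lemma}\label{lem:key}
Let $k=d-1\ge1$, let $|\cdot|$ be any Euclidean norm on $\cV$, and let $\rho_0\in\cS$ and $a,B>0$. Suppose that $F\in C_c^\infty(\cS)$ satisfies
\[
 |\partial_{w_1}\cdots\partial_{w_{2k}}F(\rho)|\le Be^{-a|\rho-\rho_0|}
\]
for all $\rho\in\cS$ and all $w_1,\dots,w_{2k}\in\cV$ with $|w_j|=1$. Then
\[
 \|\Op F\|\le d\,(2D/a^2)^kB .
\]
\end{lemma}

\begin{proof}
Choose a basis of $\cV$ that is orthonormal for $|\cdot|$, and let $y\in\bbR^D$ be the coordinates of $\rho-\rho_0$. Let $t\mapsto\bH(t)\in\cV$ be the dual parametrization, so that $\tr(\bH(t)(\rho-\rho_0))=t\cdot y$. Write
\[
 F(\rho)=G(y)=\int_{\bbR^D}\widehat G(t)e^{\ii t\cdot y}dt ,
\]
and let $y(\psi)$ be the coordinates belonging to $\rho=\psi\psi^*$. For almost every $t$, the matrix $\bH(t)$ has simple spectrum, with unit eigenvectors $\psi_j$ and eigenvalues $\tr(\bH(t)\psi_j\psi_j^*)$. Lemma~\ref{lem:op}(iii) therefore gives
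\begin{equation}\label{eq:spec}
 \Op F=\int_{\bbR^D}\widehat G(t)\sum_{j=1}^de^{\ii t\cdot y(\psi_j)}\psi_j\psi_j^*\,dt .
\end{equation}

We now integrate first over the matrices that have a given eigenvector. For a unit vector $\psi$, set
\[
 L_\psi=\{t:\bH(t)\psi\in\bbC\psi\},\qquad
 p_\psi(t)=\det\Big(\big(\bH(t)-\psi^*\bH(t)\psi\,\bI\big)\big|_{\psi^\perp}\Big).
\]
Then $L_\psi$ is a subspace of codimension $2k$, and $p_\psi$ is a real homogeneous polynomial of degree $k$ on it. There is a positive measure $\nu$ on complex projective space such that
\begin{equation}\label{eq:weyl}
 \int_{\bbR^D}\sum_{j=1}^d\Phi(t,\psi_j)\,dt=\int\nu(d\psi)\int_{L_\psi}\Phi(t,\psi)\,p_\psi(t)^2\,dt
\end{equation}
whenever the left side converges absolutely. This is Weyl's integration formula~\cite[Section~4.1]{AGZ} with one eigenvalue singled out. The factors of the squared Vandermonde determinant that contain this eigenvalue make up $p_\psi^2$. The other factors, together with the other eigenvectors, make up Lebesgue measure on Hermitian operators on $\psi^\perp$. These weights are unchanged by adding a multiple of $\bI$, so the formula restricts to $\cV$. Passing to the coordinates $t$ multiplies Lebesgue measure on each $L_\psi$ by a positive number, which we absorb in $\nu$.

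We need only one fact about $\nu$. Taking $\Phi(t,\psi)=(2\pi)^{-D/2}e^{-|t|^2/2}$ in~\eqref{eq:weyl} yields
\begin{equation}\label{eq:count}
 d=\int J_\psi\,\nu(d\psi),\qquad J_\psi:=(2\pi)^{-k}\,\bbE\,p_\psi(g)^2,
\end{equation}
where $g$ is a standard Gaussian vector in $L_\psi$. On the other hand,~\eqref{eq:spec} and~\eqref{eq:weyl} give
\begin{equation}\label{eq:I}
 \Op F=\int I_\psi\,\psi\psi^*\,\nu(d\psi),\qquad
 I_\psi:=\int_{L_\psi}\widehat G(t)e^{\ii t\cdot y(\psi)}p_\psi(t)^2\,dt .
\end{equation}
It suffices to compare $I_\psi$ with $J_\psi$ for each $\psi$.

Write $p_\psi(t)=\sum_{|\alpha|=k}p_\alpha t^\alpha$ in orthonormal coordinates of $L_\psi$. By the Fourier slice formula,
\[
 I_\psi=(2\pi)^{-2k}\int_{L_\psi^\perp}\big[p_\psi(-\ii\partial)^2G\big]\big(y(\psi)+\eta\big)\,d\eta .
\]
The space $L_\psi^\perp$ has dimension $2k$, and the integral of $e^{-a|y+\eta|}$ over it is largest for $y=0$. Hence
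\[
 |I_\psi|\le(2\pi)^{-2k}\Big(\sum_\alpha|p_\alpha|\Big)^2B\int_{\bbR^{2k}}e^{-a|\eta|}d\eta
 =(2\pi)^{-2k}\Big(\sum_\alpha|p_\alpha|\Big)^2B\,\frac{\pi^k(2k)!}{k!\,a^{2k}} .
\]
The component of degree $k$ in the Hermite expansion of $p_\psi$ has the same coefficients $p_\alpha$. Thus $\bbE\,p_\psi(g)^2\ge\sum_\alpha\alpha!\,p_\alpha^2$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:loss}
 \Big(\sum_\alpha|p_\alpha|\Big)^2\le\Big(\sum_{|\alpha|=k}\frac1{\alpha!}\Big)\bbE\,p_\psi(g)^2\le\frac{D^k}{k!}\,(2\pi)^kJ_\psi .
\end{equation}
Therefore $|I_\psi|\le\binom{2k}k\big(D/(2a^2)\big)^kBJ_\psi\le(2D/a^2)^kBJ_\psi$. Now use~\eqref{eq:count} and~\eqref{eq:I}.
\end{proof}

\subsection{Scalar estimates}
We next find a norm in which $f$ decays away from $\bone=(1,\dots,1)$, uniformly in $m$ and $n$. A bar denotes the average of the coordinates of a vector in $\bbR^n$.

For $h\in\bbR^n$, the monic polynomial $s\mapsto f(s\bone+h)$ is a multiple of the $(n-m)$-th derivative of $\prod_i(s+h_i)$. By Rolle's theorem,
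\[
 f(s\bone+h)=\prod_{j=1}^m(s+\mu_j(h)),\qquad\min_ih_i\le\mu_j(h)\le\max_ih_i .
\]
Put $\tau=m(m-1)/(n-1)$, so that $\tau\le m$. The coefficients of $s^{m-1}$ and $s^{m-2}$ give
\begin{equation}\label{eq:lq}
 \ell(h):=\sum_j\mu_j(h)=m\bar h,\qquad
 q(h):=\sum_j\mu_j(h)^2=m\bar h^2+\tau\big(\overline{h^2}-\bar h^2\big).
\end{equation}
With $\omega(x)=\min(x^2,|x|)$, define
\[
 |h|_*:=\sqrt{\ell(h)^2+q(h)},\qquad\Theta(h):=|\ell(h)|+\sum_j\omega(\mu_j(h)).
\]
The first of these is a Euclidean seminorm.

We use the Helton--Vinnikov theorem~\cite{HV}, in the form given in~\cite{LPR}. Let $P(a,b,c)$ be a real homogeneous polynomial of degree $m$ with $P(1,0,0)=1$, such that $P(\cdot,b,c)$ has only real roots for all real $b,c$. Then $P=\det(a\bI+b\bM+c\bN)$ for some real symmetric $m\times m$ matrices $\bM,\bN$. For any $h,w\in\bbR^n$ we thus have
\begin{equation}\label{eq:hv}
 f(a\bone+bh+cw)=\det(a\bI+b\bM+c\bN),
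\end{equation}
and we may take $\bM=\operatorname{diag}(\mu_j(h))$. The eigenvalues of $b\bM+c\bN$ are the numbers $\mu_j(bh+cw)$. In particular, $\tr\bN=\ell(w)$, $\|\bN\|_F^2=q(w)$ and $\|\bN\|\le\|w\|_\infty$, while $\tr(\bM\bN)$ is the bilinear form of $q$ evaluated at $(h,w)$.

\begin{lemma}\label{lem:scalar}
Let $h\in\bbR^n$ satisfy $h_i\ge-1$ for all $i$ and $\bar h\le0$. Put $\delta=\frac1n\sum_i|h_i|$.
\begin{enumerate}
\item[(a)] $\Theta(h)\ge|h|_*-1$.
\item[(b)] $\Theta(h)\ge\tau\delta^2/5$.
\item[(c)] There are absolute constants $C_0,c_0>0$ such that
\[
 |f(\bone+h+zw)|\le C_0e^{-c_0\Theta(h)}
\]
for all $w\in\bbR^n$ with $|w|_*\le1/4$ and all $z\in\bbC$ with $|z|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu_j=\mu_j(h)$, and note that $\mu_j\ge-1$ and $\ell(h)\le0$.

(a) If $q(h)>1$, then $\omega(\mu_j)\ge\mu_j^2/\sqrt{q(h)}$ for each $j$. So $\sum_j\omega(\mu_j)\ge\sqrt{q(h)}-1$ in all cases.

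(b) The hypotheses imply $\delta\le2$. Let $s_i=\operatorname{sign}h_i$, and take $w=\frac\delta4(s-\bar s\bone)$ in~\eqref{eq:hv}. Then $\bar w=0$, $\|w\|_\infty\le1$ and $q(w)\le\tau\delta^2/16$. By~\eqref{eq:lq},
\[
 \tr(\bM\bN)=\frac{\tau\delta}4(\delta-\bar h\bar s)\ge\frac{\tau\delta^2}4-\frac{|\ell(h)|}2 .
\]
Since $xy\le\omega(x)+y^2/4$ for $|y|\le1$, we also have
\[
 \tr(\bM\bN)=\sum_j\mu_j\bN_{jj}\le\sum_j\omega(\mu_j)+\frac{\tau\delta^2}{64}.
\]
Hence $\Theta(h)\ge\frac{15}{64}\tau\delta^2$.

(c) There is $c_1\in(0,1]$ such that
\begin{equation}\label{eq:log}
 |1+y|\le e^{y-c_1\omega(y)}\qquad(y\ge-5/4).
\end{equation}
Indeed, $y-\log|1+y|$ is positive for $y\ge-5/4$, $y\ne0$, because $1/4<e^{-5/4}$. Its ratio to $\omega(y)$ tends to $1/2$ at zero and to $1$ at infinity.

In~\eqref{eq:hv}, let $\kappa_j$ be the length of the $j$-th column of $\bN$, and set $y_j=\mu_j+(\operatorname{Re}z)\bN_{jj}$. Then $\sum_j\kappa_j^2\le1/16$ and $|y_j-\mu_j|\le\kappa_j$, so $y_j\ge-5/4$. The exponent in~\eqref{eq:log} is at least $-5/2$. Therefore the $j$-th column of $\bI+\bM+z\bN$ has squared length at most
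\[
 (1+y_j)^2+\kappa_j^2\le\exp\big(2y_j-2c_1\omega(y_j)+e^5\kappa_j^2\big).
\]
As $\sqrt\omega$ is subadditive, $\omega(y_j)\ge\frac12\omega(\mu_j)-\kappa_j^2$. Also $\sum_jy_j\le-|\ell(h)|+1/4$. Hadamard's determinant inequality now proves (c) with $c_0=c_1/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $\rho\in\cP$, the vector $h(\rho)=\xi(\rho)-\bone$ satisfies the hypotheses of Lemma~\ref{lem:scalar}, with $\delta\ge\Delta$. Let $\rho_0$ minimize $\Theta(h(\rho))$ over $\cP$, and call the minimum $\Theta_0$. By part (b),
\begin{equation}\label{eq:theta}
 \Theta_0\ge\frac{\Delta^2m(m-1)}{5n}.
\end{equation}
If $d=1$, the theorem follows from part (c) with $w=0$. Let $d\ge2$ and $k=d-1$, and give $\cV$ the Euclidean norm
\[
 |w|^2:=|\xi(w)|_*^2+\|w\|_F^2 .
\]
Below, $\partial^j$ denotes any product of $j$ derivatives along unit vectors of this norm.

\medskip\noindent\textit{Step 1: derivatives near $\cP$.}
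Let $\rho\in\cP$ and $b(\rho)=C_0e^{-c_0\Theta(h(\rho))}$. Lemma~\ref{lem:scalar}(c) and Cauchy's estimate give $|\partial_w^j(f\circ\xi)(\rho)|\le j!\,4^jb(\rho)$ for $|w|=1$ and all $j\ge0$. By Banach's theorem~\cite{Banach}, a symmetric multilinear form on a Euclidean space has the same norm as its restriction to the diagonal. So this bound holds for every $\partial^j$. Taylor expansion at $\rho$ then gives, for $|\rho'-\rho|\le1/8$,
\begin{equation}\label{eq:der}
 |\partial^j(f\circ\xi)(\rho')|\le\sum_{l\ge0}\frac{(j+l)!\,4^{j+l}}{l!\,8^l}\,b(\rho)=2\,j!\,8^jb(\rho).
\end{equation}
By Lemma~\ref{lem:scalar}(a) and the choice of $\rho_0$,
\[
 |\rho-\rho_0|\le|h(\rho)|_*+|h(\rho_0)|_*+2\le2\Theta(h(\rho))+4 .
\]
It follows that $\Theta(h(\rho))\ge\frac12\Theta_0+\frac14|\rho'-\rho_0|-2$. With $C_1=C_0e^{2c_0}$, we obtain
\begin{equation}\label{eq:decay}
 b(\rho)\le C_1e^{-c_0\Theta_0/2}\,e^{-c_0|\rho'-\rho_0|/4}.
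\end{equation}

\medskip\noindent\textit{Step 2: a cutoff.}
Put $r=1/(40k)$. Let $\varphi$ be the convolution of the uniform distribution on the ball of radius $r/2$ in $\cV$ with a smooth probability density supported in the same ball. The ratio of surface area to volume of this ball is $2D/r$, so $\|\partial^1\varphi\|_{L^1}\le2D/r\le80d^3$.

Let $\chi$ be the indicator of the $\frac1{16}$-neighborhood of $\cP$, convolved $2k$ times with $\varphi$. Since $2kr=1/20$, the smooth function $\chi$ equals one near $\cP$ and is supported within distance $1/8$ of $\cP$. Placing each derivative on a different copy of $\varphi$ gives $|\partial^j\chi|\le(80d^3)^j$ for $0\le j\le2k$.

\medskip\noindent\textit{Step 3: conclusion.}
Let $F=\chi\cdot(f\circ\xi)$. By~\eqref{eq:symbol} and Lemma~\ref{lem:op}(i), $\bW_{m,n}=\Op F$. We have $j!\,8^j\le(16d)^j$ for $j\le2k$. Hence the Leibniz rule,~\eqref{eq:der} and~\eqref{eq:decay} give
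\[
 |\partial^{2k}F(\rho')|\le2C_1(96d^3)^{2k}e^{-c_0\Theta_0/2}\,e^{-c_0|\rho'-\rho_0|/4}\qquad(\rho'\in\cS).
\]
Lemma~\ref{lem:key} with $a=c_0/4$ yields
\[
 \|\bW_{m,n}\|\le2C_1d\,(32D/c_0^2)^k(96d^3)^{2k}e^{-c_0\Theta_0/2}\le(Cd)^{8d}e^{-c_0\Theta_0/2}.
\]
Together with~\eqref{eq:theta}, this proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor:second}}
The maps $\Phi_i(\bY)=\bA_i\bY\bA_i$ are PSD operators on the $d^2$-dimensional space of matrices with the Frobenius norm. Let $\bar\Phi$ be their mean, and let $\cW$ be the average of their products of length $m$ without replacement. Then $\bbE_{\rm wo}\bT^*\bT=\cW(\bI)$ and $\bbE_{\rm wr}\bT^*\bT=\bar\Phi^m(\bI)$. By Theorem~\ref{thm:main},
\[
 \|\cW(\bI)\|\le\|\cW(\bI)\|_F\le\sqrt d\,(Cd^2)^{8d^2}\|\bar\Phi\|^m .
\]
The number $\|\bar\Phi\|^m$ is the spectral radius of $\bar\Phi^m$. It is at most the norm of $\bar\Phi^m$ as a map on matrices with the operator norm. Since $\bar\Phi^m$ is completely positive, that norm is $\|\bar\Phi^m(\bI)\|$.\qed

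\section{Proof on random samples}\label{sec:iid}
We prove Theorem~\ref{thm:iid}. The hypothesis implies that $\lambda_\infty=\|\bbE\bA_1\|>0$ and, by compactness, that
\[
 \Delta_\infty:=\min_{\|\psi\|=1}\bbE\big|\psi^*\bA_1\psi/\lambda_\infty-1\big|>0 .
\]
Almost surely, the sample mean and covariance converge, $\frac1n\sum_{i\le n}\|\bA_i\|^2$ stays bounded, and $\max_{i\le n}\|\bA_i\|=o(\sqrt n)$. Also $\Delta\to\Delta_\infty$ almost surely, because the averages defining $\Delta$ are uniformly Lipschitz in $\psi$ and in $\lambda$ near $\lambda_\infty$. Fix an outcome with these properties. For each $n$, rescale the sample so that $\lambda=1$.

For large $n$, Theorem~\ref{thm:main} gives the claimed bound on $\bW_{n,n}$. It also gives~\eqref{eq:rr} for $m^2/n\ge T$, where $T$ depends only on $d$ and $\Delta_\infty$. Zhong's theorem~\cite[Theorem~1.2]{Zhong} states that~\eqref{eq:rr} holds for all real PSD matrices if $n\ge2\lceil m/2\rceil^2$. It extends to complex matrices by identifying $\bbC^d$ with $\bbR^{2d}$, and it covers $m^2/n\le1$ once $n\ge6$.

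Suppose that~\eqref{eq:rr} fails for infinitely many $n$. Then $\|\bW_{m,n}\|>1$ along a sequence with $n\to\infty$ and $m^2/n\to\theta\in[1,T]$. We derive a contradiction, taking all limits along this sequence.

\subsection{Gaussian approximation}
Let $\bX_i=\bA_i-\Abar$ and $\bG_n=n^{-1/2}\sum_ig_i\bX_i$, with independent standard Gaussians $g_i$. In the rest of this section, $\bbE$ averages over the Gaussian variables only.

\begin{lemma}\label{lem:gauss}
$\bW_{m,n}=\bbE\big(\Abar+\ii\bG_n/\sqrt n\big)^m+o(1)$.
\end{lemma}

\begin{proof}
Put $a=\tr(\Abar\rho)$, $x_i=\tr(\bX_i\rho)$ and $\pi_j=\sum_ix_i^j$. Let $e_r$ be the elementary symmetric polynomials, and let $(m)_r=m(m-1)\cdots(m-r+1)$. Since $\pi_1=0$,
\[
 f(\xi(\rho))=\sum_{r=0}^m\frac{(m)_r}{(n)_r}\,a^{m-r}e_r(x),\qquad
 \sum_re_r(x)z^r=\exp\Big(\sum_{j\ge2}\frac{(-1)^{j-1}\pi_jz^j}j\Big),
\]
the second identity being one of formal power series. We estimate the resulting terms by Lemma~\ref{lem:op}(ii) and the bound $\|\Sym(\bB_1,\dots,\bB_m)\|\le\prod_l\|\bB_l\|$.

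Let $s_j=\sum_i\|\bX_i\|^j$, and now put $z=m/n$. Then $(m)_r/(n)_r\le z^r$, $s_2z^2=O(1)$ and $z\max_i\|\bX_i\|\to0$. The terms containing some $\pi_j$ with $j\ge3$ therefore contribute to $\bW_{m,n}$ a matrix of norm at most
\[
 e^{s_2z^2/2}\Big(\exp\Big(\sum_{j\ge3}\frac{s_jz^j}j\Big)-1\Big)=o(1).
\]
The remaining terms are
\[
 \sum_{2j\le m}\frac{(m)_{2j}}{(n)_{2j}}\,a^{m-2j}\,\frac{(-\pi_2/2)^j}{j!},
\]
and the $j$-th of them contributes at most $(s_2z^2/2)^j/j!$ in norm. Replacing $(n)_{2j}$ by $n^{2j}$ multiplies that term by a number in $(0,1]$ which tends to one. By dominated convergence, the total change is $o(1)$. After the replacement, the sum equals $\bbE(a+\frac{\ii}{n}\sum_ig_ix_i)^m$. Apply $\Op$.
\end{proof}

\subsection{Strict contraction}
Choose unit vectors $v_n$ with $|v_n^*\bW_{m,n}v_n|=\|\bW_{m,n}\|$. For complex matrices $\bY$, define
\[
 \phi_n(\bY):=v_n^*\big(\Abar+\ii\bY/\sqrt n\big)^mv_n .
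\]
These polynomials satisfy $|\phi_n(\bY)|\le\exp(m\|\bY\|/\sqrt n)$. After passing to a subsequence, $v_n\to v$, and $\phi_n$ converges locally uniformly to an entire function $\phi$. The Gaussian matrices $\bG_n$ converge in law to a centered Gaussian matrix $\bG$ with the covariance of $\bA_1/\lambda_\infty$. The exponential bound gives uniform integrability, so Lemma~\ref{lem:gauss} implies
\[
 |\bbE\phi(\bG)|=\lim\|\bW_{m,n}\|\ge1 .
\]

For Hermitian $\bY$, the numerical radius $w(\bB)=\max_{\|u\|=1}|u^*\bB u|$ of $\bB=\Abar+\ii\bY/\sqrt n$ is at most $(1+\|\bY\|^2/n)^{1/2}$. Berger's inequality $w(\bB^m)\le w(\bB)^m$ (see~\cite{Pearcy}) and $m/n\to0$ give $|\phi(\bY)|\le1$. Hence $\phi$ is a constant of modulus one on the support $L$ of $\bG$, which is a real linear subspace.

In particular, $v_n^*\Abar^mv_n\to\phi(0)=1$. Since $(1-x^r)^2\le1-x^m$ for $x\in[0,1]$ and $0\le r\le m$, it follows that $\Abar^rv_n-v_n\to0$ uniformly in $r\le m$. Differentiating $\phi$ at zero in a direction $\bY\in L$, we find
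\[
 0=\lim\frac{\ii}{\sqrt n}\sum_{r=0}^{m-1}(\Abar^rv_n)^*\,\bY\,\Abar^{m-1-r}v_n=\ii\sqrt\theta\;v^*\bY v .
\]
Thus, under the original law, $v^*\bA_1v/\lambda_\infty$ has variance zero. Its mean is $\lim v_n^*\Abar v_n=1$. This contradicts the hypothesis and proves Theorem~\ref{thm:iid}.\qed

\section{Proof on lower bound}\label{sec:low}
To prove Theorem~\ref{thm:low}, we arrange the matrices along a path, so that a product can cross it only by advancing at every step. This is the familiar clock construction~\cite{Feynman}. Liu~\cite{LiuG} uses a different construction supported on a path for the variant of~\eqref{eq:rr} in which the norm is taken before averaging.

Let $v_1,v_2,v_3\in\bbR^2$ be unit vectors with sum zero, and let $\bR_i=2v_iv_i^\top-\bI$ be the associated reflections. Then
\begin{equation}\label{eq:trine}
 \sum_i2v_iv_i^\top=3\bI,\qquad\sum_i\bR_i=0,\qquad\bR_bv_a=v_c\quad\text{if }\{a,b,c\}=\{1,2,3\}.
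\end{equation}
We work on $V_0\oplus\dots\oplus V_{3k}$, where $V_t=\bbR$ if $3$ divides $t$, and $V_t=\bbR^2$ otherwise. This space has dimension $5k+1$. For $0\le s<k$ and $1\le i\le3$, let $\bE_{s,i}$ be the sum of the three PSD matrices
\[
 \frac16\begin{pmatrix}1&\sqrt2\,v_i^\top\\\sqrt2\,v_i&2v_iv_i^\top\end{pmatrix},\qquad
 \frac16\begin{pmatrix}\bI&\bR_i\\\bR_i&\bI\end{pmatrix},\qquad
 \frac16\begin{pmatrix}2v_iv_i^\top&\sqrt2\,v_i\\\sqrt2\,v_i^\top&1\end{pmatrix},
\]
acting on $V_{3s}\oplus V_{3s+1}$, $V_{3s+1}\oplus V_{3s+2}$ and $V_{3s+2}\oplus V_{3s+3}$, respectively. By~\eqref{eq:trine}, each of the three sums over $i$ to $\frac12\bI$ on its two spaces. So $\sum_{s,i}\bE_{s,i}$ equals $\frac12$ on $V_0$ and $V_{3k}$, and the identity on the other spaces. The $n=3k$ matrices $n\bE_{s,i}$ therefore have $\lambda=1$.

Consider the entry from $V_0$ to $V_{3k}$ of a product of all $n$ matrices $\bE_{s,i}$. The factors are block tridiagonal, so only the path that advances at every step contributes. This forces the three factors with $s=0$ to act first, then those with $s=1$, and so on. Within a triple, each order $(a,b,c)$ contributes $2\cdot6^{-3}\,v_c^\top\bR_bv_a=1/108$. The six orders together contribute $1/18$. Hence the corresponding entry of $\bW_{n,n}$ is $\frac{n^n}{n!}18^{-k}$, and $n!\le e\sqrt n\,(n/e)^n$ gives the stated bound.

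Finally, $(e^3/18)^{1/5}>1.022$. Padding the matrices with zeros gives $K_d\ge c\cdot1.02^d$ for every $d$.\qed

\section{Concluding remarks}\label{sec:con}
In fixed dimension, both conjectures of Recht and R\'e are true up to a constant, and the first is eventually true as stated for nondegenerate random data. The constant multiplies the error of an entire epoch. Its effect on the contraction rate per step is therefore a factor $\exp(O(d\log(2d)/n))$, which tends to one as the data set grows. Appending copies of $\bI$ to the matrices of Section~\ref{sec:low} shows that the constant itself cannot tend to one without an assumption such as $\Delta>0$.

We have not determined the exact growth of the best constant. Our results give
\[
 c\,d\le\log K_d\le C\,d\log d\qquad(d\ge2),
\]
and we expect the lower bound to be the truth. One source of the logarithm is~\eqref{eq:loss}, which treats $p_\psi$ as an arbitrary polynomial and ignores that it is a determinant. Removing the logarithm throughout would lower the threshold for full epochs to $n\gtrsim\Delta^{-2}d$.

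\appendix
\section{Proof of Lemma~\ref{lem:op}}\label{app:op}
We derive a version of Nelson's formula~\cite{Nelson}. Let $d\psi$ be the uniform probability measure on the unit sphere of $\bbC^d$. For Hermitian $\bH$, put $\chi_\bH(s)=\det(s\bI-\bH)$ and
\[
 u(r)=\frac{r^d}{(d-1)!}\int\psi\psi^*e^{r\psi^*\bH\psi}\,d\psi .
\]
For $s>\|\bH\|$, the polar coordinates $z=\sqrt r\,\psi$ give
\[
 \int_0^\infty e^{-sr}u(r)\,dr=\pi^{-d}\int_{\bbC^d}zz^*e^{-z^*(s\bI-\bH)z}\,dz=\frac{(s\bI-\bH)^{-1}}{\chi_\bH(s)} .
\]
The derivatives of $u$ of order less than $d$ vanish at zero. So $\chi_\bH(\partial_r)u$ has Laplace transform $(s\bI-\bH)^{-1}$, and it equals $e^{r\bH}$. At $r=1$ this reads
\begin{equation}\label{eq:nelson}
 e^\bH=\int\psi\psi^*\,Q(\bH,\psi)\,e^{\psi^*\bH\psi}\,d\psi,\qquad
 Q(\bH,\psi):=\frac{\chi_\bH(\partial_r+\psi^*\bH\psi)\,r^d}{(d-1)!}\Big|_{r=1}.
\end{equation}
Since $Q$ is a polynomial in the entries of $\bH$, identity~\eqref{eq:nelson} extends to all complex matrices by analytic continuation.

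Let $Q(\partial,\psi)$ be the differential operator on $\cS$ with constant coefficients that multiplies $e^{\tr(\bH\rho)}$ by $Q(\bH,\psi)$ for every traceless complex $\bH$. Define
\[
 \Op F:=\int\psi\psi^*\,\big[Q(\partial,\psi)F\big](\psi\psi^*)\,d\psi .
\]
Property (i) is immediate. By~\eqref{eq:nelson}, $\Op(e^{\tr(\bH\rho)})=e^\bH$ for traceless $\bH$. The same holds for every $\bH$, because adding a multiple of $\bI$ multiplies both sides by the same number. Integrating this identity gives (iii). Taking $\bH=\sum_lz_l\bB_l$ and applying $\partial_{z_1}\cdots\partial_{z_m}$ at $z=0$ gives (ii).\qed

\end{document}
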